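# The average degree forcing a cycle of length ℓ modulo k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős asked for the sharp average degree that forces a cycle of length ℓ modulo k. For large k we determine it exactly for every odd residue, proving two conjectures of Bai, Grzesik, Li and Prorok in that range. For every even residue ℓ ≥ 4 we show that it is asymptotic to a Turán density of the single cycle $C_\ell$. In particular it is $(1+o(1))\sqrt k$ for ℓ = 4, as Sudakov and Verstraëte conjectured. Their general conjecture fails for ℓ = 6.

## 1. Introduction

Let $0\le\ell<k$, and assume that $k\mathbb Z+\ell$ contains even numbers. A graph is *$(\ell,k)$-free* if it has no cycle of length $\ell \bmod k$. Let $c_k(\ell)$ be the supremum of the average degree $d(G)$ over such graphs. Burr and Erdős conjectured in 1976 that $c_k(\ell)$ is finite. Bollobás [3] proved this, and Erdős asked for its value.

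### Previous results

- Bai, Grzesik, Li and Prorok [2] proved $c_k(\ell)\le 2k-2$ for $\ell\ne2$, and determined $c_k(0)$ and $c_k(2)$ for odd $k$. They conjectured the extremal graphs for odd $\ell$. The cases $k\le4$ are also known; see [2].
- Chen, Liu, Wang, Wei and Yang [7] determined $c_k(0)$ and $c_k(2)$ for large even $k$.
- Let $d_k(\ell)$ be the largest average degree of a $C_\ell$-free graph on $k$ vertices. Sudakov and Verstraëte [18] proved $d_k(\ell)\le c_k(\ell)\le96\,d_k(\ell)$ for $3\le\ell<k$. They conjectured that $c_k(\ell)\sim d_k(\ell)$ for each fixed even $\ell$, and singled out the case $c_k(4)\sim\sqrt k$.

### New results

**Theorem 1 (odd residues).** Let $k$ be odd and sufficiently large.

(a) Let $\ell$ be odd with $3\le\ell<k$, and put $s=(k+\ell)/2$. Every graph of minimum degree at least $s$ has a cycle of length $\ell\bmod k$. For $n\ge2s-2$, the unique $(\ell,k)$-free $n$-vertex graph with the most edges is $K_{s-1,n-s+1}$. Hence $c_k(\ell)=k+\ell-2$.

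(b) A $(1,k)$-free $n$-vertex graph has at most $k(n-1)/2$ edges. For $n\geq 2$, equality holds exactly for connected graphs whose blocks are all $K_k$. Hence $c_k(1)=k$.

Write $\nu^*(H)$ for the fractional matching number, which equals the fractional vertex cover number. Call $H$ *$k$-small* if either

- $\nu^*(H)\le k/2$, or
- $k$ is odd, $H$ is bipartite and $\nu^*(H)\le k$.

No cycle of $H$ is longer than $2\nu^*(H)$. So for even $\ell$ with $4\le\ell<k$, every $k$-small $C_\ell$-free graph is $(\ell,k)$-free. Asymptotically there is no other obstruction.

**Theorem 2.** Let $k$ be large. Every $(\ell,k)$-free graph $G$ with $d(G)\ge(\log\log k)^{101}$ has a $k$-small subgraph of average degree at least $(1-O(1/\log\log k))\,d(G)$.

Let $\Phi_k(\ell)$ be the supremum of $d(H)$ over $k$-small $C_\ell$-free graphs $H$.

**Theorem 3 (even residues).** Uniformly over even $\ell$ with $4\le\ell<k$,
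$$c_k(\ell)=(1+O(1/\log\log k))\,\Phi_k(\ell).$$
Moreover, as $k\to\infty$:

(a) $c_k(4)=(1+o(1))\sqrt k$;

(b) $c_k(\ell)=(1+o(1))\ell$ for even $\ell\ge\log^{101}k$;

(c) $c_k(6)>1.06\,d_k(6)$ for all large odd $k$.

Thus the Sudakov–Verstraëte conjecture holds for $\ell=4$, fails for $\ell=6$, and holds for all even $\ell\ge4$ once $d_k$ is replaced by $\Phi_k$. We do not evaluate $\Phi_k(\ell)$ in general. Even its order of magnitude is equivalent to the open Turán problem for even cycles.

### Method and credit

We follow the key idea of [7]. One passes to a core of almost the same average degree, and recovers the lengths it misses by attaching a rooted family of paths. In Section 4 the core gives an interval of lengths with short gaps, and a rooted family fills the gaps. Section 6 adapts the cycle augmentation of [7].

In [7], as in the hyperstability theorem of Christoph, Müyesser and Wigderson [8], the degree is comparable to the cycle lengths sought. Here it can be as small as about $\log k$. The main new tools for this range are Lemma 5 and Proposition 7.

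Our use of breadth-first layers to control approximate lengths is inspired by Friedman and Krivelevich [9]. Section 4 also uses fingerprints in the style of Kleitman and Winston, and the depth-first search argument of Ben-Eliezer, Krivelevich and Sudakov. A stability analysis related to Section 6 appears in the work of Milojević, Montgomery, Pokrovskiy and Sudakov [15] on harmonic sums of cycle lengths.

Throughout, "disjoint" means vertex-disjoint, $N(X)$ is the external neighbourhood of $X$, and $e(P)$ is the length of a path $P$.

## 2. Flexible graphs

For an integer $w\ge1$, a 2-connected bipartite graph is *$w$-flexible* if any two distinct vertices are joined by paths of lengths $a,a+2,\dots,a+2w$, where $a$ may depend on the pair. Applying this to the ends of an edge gives $w$ consecutive even cycle lengths.

By the admissible path theorem of Gao, Huo, Liu and Ma [12], **every bipartite $(w+2)$-connected graph is $w$-flexible**. By Mader's theorem, applied to a maximum cut, a graph of average degree $d$ has a bipartite $\lfloor d/8\rfloor$-connected subgraph.

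We also use the following result of Liu and Montgomery [14, Corollary 2.5 and Theorem 2.7]. For large $d$, every graph of average degree at least $8d$ contains either

- the 1-subdivision of $K_{\lfloor d/2\rfloor}$, or
- a connected bipartite graph on $h\ge d$ vertices in which any two distinct vertices are joined by paths of every length of the appropriate parity in $[\log^7h,\ h/\log^{12}h]$.

**Lemma 4.** (a) There is a constant $d_1$ such that every graph of average degree at least $d_1$ contains, for some $w$, a $w$-flexible graph on at most $d_1w\log^{12}(2w)$ vertices.

(b) For large $w$, every graph on at most $n$ vertices with average degree at least $w^2$ contains a $w$-flexible graph in which one can always take $a\le2\log^7n$.

*Proof.* The 1-subdivision of $K_t$ is $(t-5)$-flexible with $a\le6$. In the second outcome, every block is $\lfloor h/(3\log^{12}h)\rfloor$-flexible with $a\le\log^7h+2$, because a path between two vertices of a block stays in that block. Take $d$ to be a large constant for (a), and $d=\lfloor w^2/8\rfloor$ for (b). ∎

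## 3. Passing to a small subgraph

**Lemma 5.** Let $\beta$ be a positive integer. Call a graph $\Gamma$ a *gadget* if it is $w$-flexible for some $w\ge|\Gamma|/\beta$. Suppose $G$ has no $k$ consecutive even cycle lengths. Then $G$ is the edge-disjoint union of spanning subgraphs $G_1$ and $G_2$, where $G_1$ has treewidth less than $7\beta k$ and $G_2$ contains no gadget.

*Proof.* We may assume $G$ is connected. Every gadget in $G$ has fewer than $\beta k$ vertices.

We build a rooted tree whose nodes $t$ carry connected sets $C_t$ and subsets $B_t\subseteq C_t$. At the root, $C_t=V(G)$ and $B_t$ is one vertex. The children $u$ of $t$ correspond to the components $C_u$ of $G[C_t\setminus B_t]$. For each child choose $v_u\in B_t$ with a neighbour in $C_u$. If possible, let $\Gamma_u$ be a gadget with $v_u\in V(\Gamma_u)\subseteq C_u\cup\{v_u\}$. Otherwise let $\Gamma_u$ be an edge from $v_u$ to $C_u$. Put $B_u=V(\Gamma_u)\setminus\{v_u\}$.

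Each edge of $G$ lies inside some $B_t$, or joins some $B_t$ to $C_u$ for a child $u$ of $t$. Put it in $G_2$ if it is of the second kind and $|B_t|=|B_u|=1$. Put all other edges in $G_1$.

Suppose $\Gamma\subseteq G_2$ is a gadget. Take the deepest $t$ with $V(\Gamma)\subseteq C_t$. Then $\Gamma$ contains a vertex $x\in B_t$, and the definition of $G_2$ forces $B_t=\{x\}$. The connected graph $\Gamma-x$ lies in a single $C_u$, with $v_u=x$ and $|B_u|=1$. But $\Gamma$ was available as a choice for $\Gamma_u$, a contradiction.

Let $N_t=N_{G_1}(C_t)$. The sets $B_t\cup N_t$ form a tree-decomposition of $G_1$. It suffices to show $|N_t\setminus\{v_t\}|\le6\beta k$ for each non-root node $t$.

List the graphs $\Gamma_u$ of the proper non-root ancestors of $t$ in order, as $\Gamma_1,\dots,\Gamma_m$. Their union is a chain of bipartite blocks, disjoint from $C_t$, with distinct cut vertices. By the definition of $G_1$, each $x\in N_t\setminus\{v_t\}$ lies in some $\Gamma_{i(x)}$ that is a gadget.

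Suppose there are more than $6\beta k$ such vertices. Order them by $i(x)$, and let $x_1,x_2,x_3$ be those in positions $1$, $3\beta k+1$ and $6\beta k+1$. The gadgets strictly between any two of the three indices have total order greater than $\beta k$. So any two of $x_1,x_2,x_3$ are joined in the chain by paths whose lengths form a $k$-term progression with difference 2.

Attach $x_1,x_2,x_3$ as leaves to a spanning tree of $G[C_t]$. The three tree paths between them have even total length. So do any three corresponding paths in the chain, since it is bipartite. Hence for one pair the tree path and the chain paths have the same parity. This gives $k$ consecutive even cycle lengths, a contradiction. ∎

**Corollary 6.** Let $k$ be large, and let $G$ have no $k$ consecutive even cycle lengths.

(a) For every $\lambda\ge2$, $G$ has a subgraph on at most $\lambda k\log^{13}k$ vertices with average degree at least $(1-1/\lambda)d(G)-d_1$.

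(b) If $d(G)\ge\varepsilon k$ and $k\ge k_0(\varepsilon)$, then $G$ has a subgraph on at most $350k$ vertices with average degree at least $d(G)/3$.

*Proof.* We first show that a graph $G_1$ of treewidth less than $T$ has a subgraph on at most $4\lambda T$ vertices with average degree at least $(1-1/\lambda)d(G_1)$.

Let $F$ be a subgraph of maximum average degree. Then every $X\subseteq V(F)$ meets at least $d(F)|X|/2$ edges of $F$. We may assume $|F|>4\lambda T$. In a rooted tree-decomposition of $F$, take a lowest node such that at least $\lambda T$ vertices occur below it but not in its bag. Its children divide these vertices into classes of size less than $(\lambda+1)T$. Some union $X$ of classes satisfies $\lambda T\le|X|\le(2\lambda+1)T$ and $|N_F(X)|\le T$. Then $F[X\cup N_F(X)]$ is as required.

For (a), apply Lemma 5 with $\beta=\lceil d_1\log^{12}(2k)\rceil$. Lemma 4(a) gives $d(G_2)<d_1$.

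For (b), take $\beta=6$ and $\lambda=2$. As $K_{3,3}$ is 1-flexible, $G_2$ is $K_{3,3}$-free. Part (a) applied to $G_2$ and the Kővári–Sós–Turán theorem give $d(G_2)=O((k\log^{13}k)^{2/3})=o(k)$. ∎

## 4. Cycle lengths in a core

Call $H$ *$\lambda$-critical* if:

1. no subgraph has average degree greater than $d(H)$;
2. no subgraph on at most $3|H|/4$ vertices has average degree greater than $(1-\lambda^{-2})d(H)$;
3. either $H$ is bipartite, or every bipartite subgraph has at most $(1-1/\lambda)e(H)$ edges.

**Proposition 7.** Let $\lambda$ be a large integer. Let $H$ be $\lambda$-critical, with $n$ vertices and average degree $d\ge\lambda^{100}$. There is a spanning subgraph $H'$ with $e(H')\ge(1-1/\lambda)e(H)$ such that $H$ has cycles of every even length in
$$\big[\lambda^{16}\log^7n,\ \ (2-O(1/\lambda))\,\nu^*(H')\big].$$
If $H$ is not bipartite, it has cycles of every length in this interval.

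*Proof.* Put
$$\alpha=\lambda^{-2},\quad\delta=\lambda^{-3},\quad\eta=\lambda^{-6},\quad\zeta=\lambda^{-14},\quad r=2/\zeta,\quad g=2\lambda^{15}.$$
The graph $H$ has the following expansion property.

**(E)** If $\theta n\le|Q|\le(1-\theta)n$ and $|Z|\le\alpha\theta n/4$, then at least $\alpha\theta dn/8$ edges of $H-Z$ join $Q$ to its complement.

Indeed, let $X$ be the smaller side with $Z$ removed. Then $|X|\ge\theta n/2$ and $|Z|\le\alpha|X|/2$. By condition 1, $X$ meets at least $d|X|/2$ edges. By condition 2, at most $(1-\alpha/2)d|X|/2$ edges lie in $X\cup Z$. This proves (E). Taking $\theta=1/3$ gives
$$e(H-Z)\ge\alpha dn/24\qquad\text{whenever }|Z|\le\alpha n/12.\tag{1}$$

**Step 1: connectors.** A path is *via $R$* if its internal vertices lie in $R$; one-vertex paths are allowed. Call $R$ a *connector* if, whenever $|A|,|B|\ge\eta n$ and $|Z|\le\zeta n$, the graph $H-Z$ has an $A$–$B$ path via $R$.

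We claim that a random set $R$, containing each vertex independently with probability $\delta$, is a connector with probability $1-o(1)$. Put $\theta=\alpha\eta/8$, and let $N^*(S)=\bigcup_{v\in S}N(v)$.

Fix disjoint sets $S,Z$ of size at most $\zeta n$ with $|N^*(S)|\ge\theta n$. Start with $Q=N^*(S)$. While $|Q|\le(1-\theta)n$ and fewer than $\alpha\theta n/8$ vertices have been tested, (E) provides an untested $v\in Q\setminus Z$ with at least $1/\zeta$ neighbours outside $Q$. Test whether $v\in R$, and if so add $N(v)$ to $Q$.

At most $\zeta n$ tests can succeed. So by Chernoff's bound, the process ends with $|Q|\le(1-\theta)n$ with probability at most $\exp(-\Omega(\lambda^{-13}n))$. There are only $\exp(O(\lambda^{-14}n\log\lambda))$ pairs $(S,Z)$. With probability $1-o(1)$, all these processes therefore end with $|Q|>(1-\theta)n$.

Now take $A,B,Z$ as in the definition, and assume $|A|=\lceil\eta n\rceil$. Build $S\subseteq A\setminus Z$ greedily. While $|N^*(S)|<\theta n$, apply (E) to $A$ with forbidden set $Z\cup N^*(S)$, and add a vertex with at least $1/\zeta$ new neighbours. At the end $|S|\le\zeta n$. The final set $Q$ for this pair $(S,Z)$ meets $B\setminus Z$, which gives the required path. This proves the claim.

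We can therefore fix disjoint connectors $R_1,\dots,R_5$, each of size between $\delta n/2$ and $2\delta n$, whose union $R$ meets at most $20\delta\, e(H)$ edges. Menger's theorem in $H[A\cup B\cup R_i]$ gives more than $\zeta n$ disjoint $A$–$B$ paths via $R_i$. Hence:

**(C)** If $|A|,|B|\ge\eta n$ and $|Z|\le\zeta n/2$, then $H-Z$ has an $A$–$B$ path via $R_i$ with at most $r$ vertices.

**Step 2: paths of nearly equal length.** Call $x$ an *$i$-root* if there is an integer $h\le\lambda^{15}\log n$ such that all but at most $\eta n$ vertices are joined to $x$ by a path via $R_i$ with length in $[h,h+g]$. Fix such an $h$ for each root, and call these paths *standard*. We show that all but at most $\eta n$ vertices are $i$-roots.

Choose $U\subseteq R_i$ maximal subject to $|U|\le3\eta n$ and $|N(U)\cap R_i|\le\zeta|U|$. The set $N(U)\cap R_i$ separates $U$ from the rest of $H[R_i]$, so the connector property gives $|U|<\eta n$. Put $K=R_i\setminus U$. By maximality, balls in $H[K]$ grow by a factor of at least $1+\zeta$ per step until their size exceeds $2\eta n$.

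By (C), all but at most $\eta n$ vertices $x$ have a path $P$ to $K$ via $R_i$ with at most $r$ vertices. Stop $P$ at its first vertex $x'$ in $K$. Let $B_j$ be the ball of radius $j$ about $x'$ in $H[K]$, and take the least $j$ with $|B_j|>\zeta n/4$. Then $j=O(\lambda^{14}\log n)$ and $|B_{j+\lambda^{15}}|\ge\eta n$.

By (C) again, all but at most $\eta n$ vertices $v$ have a path $P'$ to $B_{j+\lambda^{15}}$ via $R_i$ that has at most $r$ vertices and avoids $V(P)\cup B_{j-1}$. Follow $P$, then a shortest path in $H[K]$ towards the end of $P'$ until it first meets $P'$, and then follow $P'$ to $v$. With $h=e(P)+j$, the length lies in $[h,h+g]$. So $x$ is an $i$-root.

**Step 3: a rooted family that fills gaps.** Let $Y$ be the set of vertices outside $R$ that have degree at most $d/\delta$ and are $i$-roots for all $i\le4$. It omits $O(\delta n)$ vertices, so (1) gives $d(H[Y])\ge\alpha d/12\ge(3g)^2$.

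By Lemma 4(b), $H[Y]$ contains paths of lengths $a,a+2,\dots,a+6g$ between two vertices $x,y$, where $a\le2\log^7n$. Let $F$ consist of the vertices of these paths and one further vertex $z\in Y$. Since $n\ge\lambda^{100}$, we have $|F|\le\eta n$. Thus $R\cup F$ meets $O(\delta)e(H)$ edges.

Let $W$ be the set of vertices $v\notin R\cup F$ that have a standard path $P_v$ to $y$ via $R_1$ and a standard path $P'_v$ to $z$ via $R_2$. At most $2\eta n$ vertices lie outside $R\cup F\cup W$. Any path $Q$ in $H-R-F$ of length at most 2, with ends $v,v'\in W$, gives a $y$–$z$ path $P_vQP'_{v'}$. The lengths of all these paths differ by at most $2g+2$.

Suppose they all have the same parity. Colour $v\in W$ by the parity of $e(P_v)$. Comparing paths $Q$ of lengths 0, 1 and 2 shows two things: this colouring of $H[W]$ is proper, and each other vertex of $H-R-F$ sees at most one colour in $W$. So $H$ becomes bipartite on deleting the edges meeting $R\cup F$ and the edges with both ends outside $R\cup F\cup W$. By condition 1 these number $O(\delta)e(H)$. By condition 3, $H$ is bipartite.

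Thus, if $H$ is not bipartite, we can fix two choices of $Q$ giving opposite parities. If $H$ is bipartite, fix one choice. Add their vertices to $F$. For some $L=O(\lambda^{15}\log^7n)$ we now have:

**(F)** $H[R_1\cup R_2\cup F]$ contains $x$–$z$ paths of every length in $[L,L+2g]$, subject only to the forced parity when $H$ is bipartite.

**Step 4: a long path.** Put $D=\lambda^{93}$ and $M=\lambda^{29}$. A basic optimal fractional matching uses at most $n$ edges. Take one and delete its edges, and do this $D$ times in succession. Let $H'$ be the remaining graph.

At most $Dn\le e(H)/\lambda$ edges were deleted. Since $Dn<\alpha dn/24$, (1) shows that $H'$ has no vertex cover of size at most $\alpha n/12$. So
$$\nu^*(H')\ge\alpha n/24.\tag{2}$$

Average the $D$ fractional matchings and restrict the result to $H_0=H-R-F$. This gives a fractional matching $\mu$ with all edge weights at most $1/D$. Its vertex loads $\mu(v)\le1$ sum to $\sigma\ge2\nu^*(H')-O(\delta n)$.

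Assign the vertices of $H_0$ independently and uniformly to cyclically ordered layers $V_1,\dots,V_M$. Let $f^+(v)$ and $f^-(v)$ be $M$ times the weight of the edges from $v$ to the next and previous layer, respectively. Each has mean $\mu(v)$ and variance at most $M/D=(\delta/M)^2$. Fix an assignment with
$$\Delta:=\sum_v\big(|f^+(v)-\mu(v)|+|f^-(v)-\mu(v)|\big)\le2\delta n/M,$$
and rotate the labels so that $\mu(V_1)\ge\sigma/M$.

Direct the edges from $V_i$ to $V_{i+1}$ for $1\le i<M$. Suppose $Z$ meets every directed $V_1$–$V_M$ path. Let $X$ be the set reachable from $V_1\setminus Z$ while avoiding $Z$. Then
$$f^+(X)\le f^-\big((X\cup Z)\setminus V_1\big).$$
As $V_1\subseteq X\cup Z$, this gives $|Z|\ge\mu(Z)\ge\mu(V_1)-\Delta$. By Menger's theorem, $H_0$ contains at least $(\sigma-2\delta n)/M$ disjoint paths on $M$ vertices. Call them *pieces*. The first $\delta M$ vertices of a piece form its head and the last $\delta M$ its tail.

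Run a depth-first search on the pieces. Push an unvisited piece if its head is joined to the tail of the top piece by a path via $R_5$ that has at most $r$ vertices and avoids all previously used vertices of $R_5$. If there is no such piece, pop the top piece and declare it finished. If the stack is empty, push any unvisited piece. At most $rn/M\le\zeta n/2$ vertices of $R_5$ are ever used.

At some moment there are equally many finished and unvisited pieces. Their common number is less than $\delta n/M$. Otherwise (C) would join a finished tail to an unvisited head by a path that was available when the finished piece was popped. Each piece on the stack contributes at least $(1-2\delta)M$ vertices to a single path $p_1\dots p_N$. This path avoids $R_1\cup\dots\cup R_4\cup F$, and
$$N\ge2\nu^*(H')-O(\delta n).$$

**Step 5: closing cycles.** Let $h_3$ be the value of $h$ for the 3-root $x$, and $h_4$ the value for the 4-root $z$. Let $1\le j\le N-3\eta n$. For some $i$, the vertex $p_i$ has a standard path to $x$ via $R_3$, and $p_{i+j}$ has one to $z$ via $R_4$. Together with $p_i\dots p_{i+j}$, these form an $x$–$z$ path with length in $h_3+h_4+j+[0,2g]$.

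By (F), it closes to a cycle of length exactly $L+h_3+h_4+2g+j$, provided this number is even when $H$ is bipartite. Finally, $L+h_3+h_4+2g<\lambda^{16}\log^7n$, and (2) gives $\delta n=O(\nu^*(H')/\lambda)$. ∎

## 5. Even residues

**Proof of Theorem 2.** The graph $G$ has no $k$ consecutive even cycle lengths. Put $\lambda=\lceil\log\log k\rceil$ and take the subgraph from Corollary 6(a). While the current graph has more than $k$ vertices and is not $\lambda$-critical, pass to a subgraph witnessing a failed condition.

Failures of condition 1 cost nothing. Condition 2 is used $O(\log(\lambda\log^{13}k))=O(\lambda)$ times, and condition 3 at most once. So the final graph $H$ has
$$d(H)\ge(1-O(1/\lambda))\,d(G)\ge\lambda^{100}.$$

If $|H|\le k$, then $H$ is $k$-small. Otherwise apply Proposition 7; its interval starts below $\sqrt k$. Put $t=k$ if $k$ is odd and $H$ is bipartite, and $t=k/2$ otherwise. Since $H$ is $(\ell,k)$-free, the interval contains fewer than $2t$ integers. Hence $\nu^*(H')\le(1+O(1/\lambda))t$.

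Take a minimum fractional vertex cover $y\le1$ of $H'$. Delete vertices with $y(v)>0$, in increasing order of $\deg_{H'}(v)/y(v)$, until the remaining weight is at most $t$. This removes an $O(1/\lambda)$ fraction of the weight, and therefore an $O(1/\lambda)$ fraction of the edges. The remaining graph is $k$-small. ∎

**Proof of Theorem 3.** We have seen that $c_k(\ell)\ge\Phi_k(\ell)$. The upper bound follows from Theorem 2 once we know $c_k(\ell)>(\log\log k)^{101}$. If $\ell\ge\sqrt{\log k}$, the graph $K_{\ell-1}$ shows this. Otherwise use the standard probabilistic construction of a $k$-vertex graph with girth greater than $\ell$ and average degree $\Omega(k^{1/\ell})$.

(a) Polarity graphs give $c_k(4)\ge d_k(4)=(1+o(1))\sqrt k$. We show $\Phi_k(4)\le\sqrt k+2$.

Passing to the bipartite double cover preserves average degree and $C_4$-freeness, and at most doubles $\nu^*$. By König's theorem, it suffices to consider a bipartite $C_4$-free graph with a vertex cover of size at most $k$. Let its sides have sizes $n_1\le n_2$, and put $n=n_1+n_2$.

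Counting paths of length two shows that a set $S$ in one side meets at most $|S|\sqrt m+m$ edges, where $m$ is the size of the other side. If $n_1\le k$, then $e\le n_1\sqrt{n_2}+n$. If $n_1>k$, apply the bound to both parts of the cover to get $e\le k\sqrt{n-k}+n$. In each case the AM–GM inequality gives $e\le\sqrt k\,n/2+n$.

(b) The graph $K_{\ell-1}$ gives the lower bound. Let $G$ be $(\ell,k)$-free with $d(G)\ge\ell$. Run the reduction from the proof of Theorem 2 with $\lambda=\lceil\log k\rceil$, but continue until the graph is $\lambda$-critical. Condition 2 is again used $O(\lambda)$ times.

Every graph satisfies $2\nu^*(H')\ge d(H')$, by the Erdős–Gallai path theorem. So Proposition 7 gives all even lengths from $O(\log^{23}k)$ to $(1-O(1/\lambda))d(G)$. As $G$ has no $C_\ell$, we get $d(G)\le(1+O(1/\lambda))\ell$.

(c) We use a construction from Füredi, Naor and Verstraëte [11]. Take the largest prime $q$ with $m=q^3+q^2+q+1\le k$. The incidence graph of a generalised quadrangle of order $q$ is $(q+1)$-regular, has girth 8, and has sides of size $m$. Duplicate every line vertex.

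A hexagon in the new graph would need either a triangle of lines or three copies of one line, so there is none. For odd $k$ the graph is $k$-small, and its average degree is $4(q+1)/3=(4/3-o(1))k^{1/3}$. On the other hand, [11] proves $\mathrm{ex}(k,C_6)<0.6272\,k^{4/3}$ for large $k$. Thus $d_k(6)<1.2544\,k^{1/3}$. ∎

## 6. Isolating a small dense set

We use the following results.

- **Penev–Thomassé–Trotignon [16].** A graph of minimum degree at least $2\kappa^2$ has a $(\kappa+1)$-connected induced subgraph in which fewer than $2\kappa^2$ vertices, and not all vertices, have neighbours outside.
- **Thomas–Wollan [19].** Every $10q$-connected graph is $q$-linked.
- **Pósa [17].** In an $n$-vertex graph of minimum degree at least $(n+j)/2$, any $j$ disjoint edges lie on a Hamilton cycle.
- **Voss–Zuluaga [20].** A 2-connected graph with minimum degree at least $j\ge3$ and more than $2j$ vertices has an even cycle of length at least $2j$.
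- **Gould–Haxell–Scott [13].** For each $c>0$ there is $K$ with the following property. If a large $n$-vertex graph has minimum degree at least $cn$ and an even cycle of length $m$, then it has cycles of all even lengths in $[4,m-K]$.

**Lemma 8.** There is a constant $b$ such that the following holds for large $s$. Suppose $G$ has minimum degree at least $s$, has no $C_{2s}$, and has no $2s$ cycle lengths in arithmetic progression with difference 2. Then there is a set $X$ such that $G[X]$ is 2-connected, $|X|\le2s+b$ and $|N(X)|\le b$.

*Proof.* Put $\varepsilon=10^{-4}$, $\gamma=\varepsilon^2/30$ and $q_0=\lceil4/\gamma\rceil$. All implicit constants are absolute. Take the subgraph $H$ given by [16] with $\kappa=10q_0$, and put $n=|H|$.

**Step 1: there is a set $Z$ with $|Z|=O(s)$ and $d(H-Z)<\varepsilon^2s$.**

A *spot* is a bipartite $\lceil\gamma s\rceil$-connected subgraph on at most $700s$ vertices. By Corollary 6(b) and Mader's theorem, every subgraph of average degree at least $\varepsilon^2s$ contains a spot. It suffices to show that $H$ has no $q_0$ disjoint spots $J_1,\dots,J_{q_0}$.

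Suppose it does. Choose distinct $x_i,y_i\in J_i$, and link $y_i$ to $x_{i+1}$ by disjoint paths, with indices taken cyclically. Now treat the spots one at a time. On each linking path that meets the current spot, mark its first and last vertex in the spot. Replace the segments between the marks by disjoint paths of length $O(1)$ inside the spot. This can be done greedily: after deleting $O(1)$ vertices from a spot, any two remaining vertices are joined by at least $\gamma s/2$ internally disjoint paths.

At the end, the linking paths use $O(1)$ vertices of each $J_i$. Deleting those other than $x_i,y_i$ leaves a $\lceil\gamma s/2\rceil$-flexible graph. Varying all the $x_i$–$y_i$ paths gives a forbidden progression of cycle lengths.

**Step 2: $n=O(s)$.**

Suppose $n/s$ exceeds a sufficiently large constant. Call a pair in $Z$ *heavy* if it has at least $2s$ common neighbours in $H-Z$, and *light* otherwise. Up to $s$ heavy pairs can be replaced by paths of length two whose middle vertices are distinct, lie outside $Z$, and avoid any $s$ prescribed vertices.

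A *near-clique* is a subset of $Z$ within which each vertex is in at most $\varepsilon s$ light pairs. By Pósa's theorem, in any subset of a near-clique with at least $s/100$ vertices, any disjoint pairs can be completed by heavy pairs to a cyclic ordering of that subset.

Call $y\in V(H)\setminus Z$ *typical* if it has at least $s$ neighbours in $H$, at least $(1-\varepsilon)s$ neighbours in $Z$, and at most $\varepsilon^2s^2$ light pairs in its neighbourhood. The last condition fails for at most $2s|Z|^2/(\varepsilon^2s^2)=O(s)$ vertices. Together with Step 1, this shows that at least $0.95n$ vertices are typical. The neighbourhood of a typical $y$ contains a near-clique $Q_y$ of size at least $(1-3\varepsilon)s$.

Put $a=\lceil0.99s\rceil$ and $p=s-a$. Take a maximal family $Q_1,\dots,Q_q$ of disjoint near-cliques of size $a$, so that $q=O(1)$. Each $Q_y$ has at least $0.009s$ vertices in their union. Hence it shares two vertices $u,v$ with some $Q_i$.

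In fact $|Q_y\cap Q_i|\ge0.9s$. Otherwise, take a heavy $u$–$v$ path with $\lfloor0.05s\rfloor$ internal vertices in $Q_y\setminus Q_i$, and close it inside $Q_i$ to a cycle of $s$ heavy pairs. This yields $C_{2s}$. So the typical vertices can be partitioned into sets $B_1,\dots,B_q$, where each vertex of $B_i$ has at least $0.9s$ neighbours in $Q_i$.

An *$i$-ear* is a path in $H-Q_i$ with both ends in $B_i$. Each of the following would give $C_{2s}$.

(i) *There are $p$ disjoint $i$-ears of length 2, or $2p$ disjoint $i$-ears of length 1.* Extend their ends to distinct vertices of $Q_i$, and complete the resulting pairs to a cyclic ordering of $Q_i$. The cycle obtained has length $2a+2p=2s$.

(ii) *For some $i\ne j$ there are two disjoint paths from $B_i$ to $B_j$ of the same length $m\le2$.* Extend their ends to distinct unused vertices of $Q_i$ and $Q_j$. Join these by heavy paths through unused vertices of $Q_i$ and $Q_j$, using $s-m-2$ pairs in total, about half in each.

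Take a maximum family of disjoint $i$-ears of length 2. It has fewer than $p$ members. Let $B_i'$ be the part of $B_i$ that it does not cover. A vertex outside $Q_i$ and these ears has at most one neighbour in $B_i'$. Each ear has at most one vertex with four or more neighbours in $B_i'$, since otherwise it could be replaced by two ears.

So at most $a+p-1=s-1$ vertices lie in $Q_i$ or have four or more neighbours in $B_i'$. Every $y\in B_i'$ therefore has a neighbour $f(y)\in V(H)\setminus Q_i$ with at most three neighbours in $B_i'$.

The set $B'=\bigcup B_i'$ has size at least $0.9n$. The edges $yf(y)$ form a graph of maximum degree at most $3q+1$. All but at most $0.1n$ vertices $y\in B'$ satisfy $f(y)\in B'$, or $f(y)=f(y')$ for another $y'\in B'$. Greedily we find $\Omega(n)$ disjoint paths of the form $yf(y)$ or $yf(y)y'$ with both ends in $B'$. At least $s$ of them have the same length and join the same pair of sets $B_i,B_j$, possibly with $i=j$. This gives (i) or (ii), a contradiction.

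**Step 3: choosing $X$ and a long cycle.**

Start with the set $X$ of vertices of $H$ that have no neighbour outside $H$. While $G[X]$ has a cutset of fewer than 1000 vertices, possibly empty, delete it and replace $X$ by a smallest component.

Each step at least halves $|X|$ and adds fewer than 1000 vertices to $N(X)$. Also $|X|\ge s-|N(X)|$ throughout. By Step 2 the process stops after $O(1)$ steps. Now $G[X]$ is 1000-connected, $|X|=O(s)$ and $|N(X)|=O(1)$. It remains to bound $|X|$, so assume $|X|>2s$.

By [20] and [13], the longest even cycle of $G[X]$ has length $2s\pm O(1)$. Moreover, $G[X]$ has an even cycle $C_0$ with $2s-O(1)\le|C_0|\le2s-2$. We claim that
$$G[X]-V(C_0)\text{ has no subgraph of average degree at least }s/20.\tag{3}$$

Otherwise it contains a bipartite $\lfloor s/160\rfloor$-connected graph $\Gamma$. By flexibility, any two vertices of $\Gamma$ are joined in $\Gamma$ by a path of length at least $s/100$. Take 1000 disjoint $\Gamma$–$C_0$ paths in $G[X]$, and properly 2-colour $\Gamma$ and $C_0$. For some 500 of the paths, the length plus the colours of the two ends has the same parity. Two of these end within distance $s/250$ along $C_0$. Rerouting $C_0$ through them and $\Gamma$ gives an even cycle of length at least $|C_0|+s/100-s/250$, which is too long.

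**Step 4: augmentation.**

Choose $j\ge0$ maximal such that $G$ has a cycle $C$ of length $|C_0|+2j\le2s-2$ that omits at most $2j$ vertices of $C_0$. Then $j=O(1)$. As $G$ has no $C_{2s}$, we cannot lengthen $C$ by exactly 2 while dropping at most two of its vertices.

Let $A$ be the set of vertices of $X\setminus V(C)$ with at least $0.9s$ neighbours on $C$. We cannot insert two distinct vertices into two distinct edges of $C$. So, after removing at most one vertex from $A$, we obtain a set $A'$ in which each vertex is adjacent to both ends of at most one edge of $C$. In particular, each $v\in A'$ has at most $s-1$ neighbours on $C$.

For $v\in A'$, all but at most $0.2s$ edges of $C$ have exactly one end adjacent to $v$. So, given up to three vertices of $A'$, there are at least $0.1s$ subpaths $u_0u_1u_2u_3$ of $C$ on which each of them has neighbourhood $\{u_0,u_2\}$ or $\{u_1,u_3\}$. This has two consequences.

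- *No vertex $w\notin V(C)$ has three neighbours in $A'$.* Two of the three, say $v$ and $v'$, would agree on such a subpath. We could then replace $u_iu_{i+1}u_{i+2}$ by $u_ivwv'u_{i+2}$.
- *$G[A']$ has no two disjoint edges.* If the ends of an edge $vv'$ disagree on such a subpath, insert $vv'$ between $u_1$ and $u_2$. If they agree, replacing $u_iu_{i+1}u_{i+2}$ by $u_ivv'u_{i+2}$ gains 1. Two disjoint edges used on disjoint subpaths would gain 2.

Each vertex of $W=X\setminus(V(C)\cup A)$ now has at least $0.1s-O(1)$ neighbours in $W$. Only $O(1)$ vertices of $C_0$ lie in $W$, so (3) forces $W=\varnothing$.

Let $T$ consist of $N(X)\setminus V(C)$, the set $A\setminus A'$, and the ends of one edge of $G[A']$ if there is one. Each vertex of $A'$ has a neighbour off $C$, and hence a neighbour in $T$. Each vertex of $T$ has at most two neighbours in $A'$. So $|A|=O(1)$, and $|X|\le|C|+|A|\le2s+O(1)$. ∎

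## 7. Odd residues

We need four classical facts.

- **Closure [5].** Joining two vertices whose degree sum is at least the order of the graph does not change Hamiltonicity. In a bipartite graph with both sides of size $s$, the same holds for opposite vertices with degree sum at least $s+1$.
- **Bondy [4].** A Hamiltonian $n$-vertex graph with more than $n^2/4$ edges is pancyclic.
- **[1, 6].** A non-bipartite graph on $n\ge10$ vertices with minimum degree greater than $2n/5$ has cycles of all lengths from 3 to its circumference.
- **Füredi–Gunderson [10].** For odd $\ell\ge3$ and $a\ge\ell$, the unique $C_\ell$-free graph on $2a$ vertices with the most edges is $K_{a,a}$.

Put $s=(k+\ell)/2$. As $k$ is odd, a $2s$-term progression with difference 2 covers all residues modulo $k$. Also $2s\equiv\ell \pmod k$. So Lemma 8 applies to every $(\ell,k)$-free graph of minimum degree at least $s$.

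**Proof of Theorem 1(a).** Note that $\ell\le s-1$. Suppose $G$ is $(\ell,k)$-free with minimum degree at least $s$, and take $X$ from Lemma 8. Let $E$ be the set of vertices of $N(X)$ with at least $\sqrt s$ neighbours in $X$, and put $F=G[X\cup E]$. The graph $G[X]$ has minimum degree at least $s-b$. All but at most $b\sqrt s$ vertices of $X$ have all their neighbours in $F$. In particular, $|F|>s$.

*Case 1: $|X|\le1.5s$.* The closure of $F$ first completes $X$, then joins $X$ to $E$, and then completes $E$. Also $e(F)\ge|X|(s-b)/2>|F|^2/4$. So $F$ is pancyclic and contains $C_\ell$.

*Case 2: $|X|>1.5s$ and $G[X]$ is not bipartite.* By Dirac's theorem for 2-connected graphs, its circumference exceeds $1.5s$. Its minimum degree exceeds $2|X|/5$. So it contains $C_\ell$.

*Case 3: $G[X]$ is bipartite, with sides $X_1,X_2$.* Both sides have size $s\pm O(1)$, and each vertex misses $O(1)$ vertices of the other side.

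A vertex $v\in E$ has at least $\sqrt s/2$ neighbours in one side. If it had a neighbour in the other side, we could greedily find a path of length $\ell-2$ in $G[X]$ from that neighbour to another neighbour of $v$, giving $C_\ell$. Hence $E=E_1\cup E_2$, where $E_i$ has no neighbours in $X_i$.

Some vertex of $X_{3-i}$ has all its neighbours in $X_i\cup E_i$, so $|X_i\cup E_i|\ge s$. Choose $s$ vertices from each of these two sets. In the bipartite graph between them, vertices of $X$ have degree $s-O(1)$, and vertices of $E$ have degree at least $\sqrt s-O(1)$. Its bipartite closure is complete, so $G$ contains $C_{2s}$.

Each case is a contradiction, which proves the minimum degree statement.

Now put $a=s-1$, and let $G$ be $(\ell,k)$-free on $n\ge2a$ vertices. Delete vertices of degree at most $a$, one at a time, until $2a$ remain. By [10],
$$e(G)\le a(n-2a)+a^2=a(n-a).$$
If equality holds, the remaining graph is $K_{a,a}$, and each vertex had degree exactly $a$ when it was deleted. Restore the vertices in reverse order. A vertex added to $K_{a,m}$, where $m\ge a$, cannot have neighbours in both sides, as this creates $C_\ell$. It cannot have two neighbours in a side larger than $a$, as this creates $C_{2s}$. So it creates $K_{a,m+1}$, and $G=K_{a,n-a}$.

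Conversely, all cycles of $K_{a,n-a}$ are even and shorter than $k+\ell$, so this graph is $(\ell,k)$-free. ∎

**Proof of Theorem 1(b).** Connected graphs whose blocks are all $K_k$ are $(1,k)$-free and attain the bound. Let $G$ be a counterexample of minimum order $n$. Then $e(G)\ge k(n-1)/2$ and $n\ge k+1$.

The graph $G$ is 2-connected, as otherwise minimality applies to both sides of a separation of order at most one. Minimality also shows that every proper subset $X\subset V(G)$ meets at least $k|X|/2$ edges. So $G$ has minimum degree at least $s=(k+1)/2$.

Take $X$ from Lemma 8. Then $|X|\le k+1+b$ and $e(G[X])\ge k(|X|-1)/2-b|X|$. Thus $|X|=k\pm O(1)$, and $G[X]$ has $O(k)$ non-edges. Discard the vertices with more than $\sqrt k$ non-neighbours in $X$. This leaves a set $Q$ of size at least $k-O(\sqrt k)$.

Let $Q^+\supseteq Q$ be the set of vertices of $G$ with at least $k/10$ neighbours in $Q$. If $|Q^+|\ge k+1$, choose $k+1$ of its vertices, with as many as possible in $Q$. They span a graph whose closure is complete, which gives $C_{k+1}$. Hence $|Q^+|\le k$.

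So $G-Q^+$ is nonempty and has minimum degree at least $s-k/10-O(\sqrt k)\ge k/3$. It therefore contains a $(\lfloor k/24\rfloor-2)$-flexible graph $\Gamma$. Take two disjoint $\Gamma$–$Q$ paths. Their ends in $Q$ are joined in $G[Q]$ by paths of every length from 2 to $\lfloor0.99k\rfloor$, found greedily. Combining these with the paths in $\Gamma$ gives at least $0.99k+k/12-O(1)>k$ consecutive cycle lengths. One of them is $1\bmod k$, a contradiction. ∎
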